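\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\uG}{\underline{G}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hG}{\widehat{G}}

\title{Optimal Regret for Repeated First-Price Auctions\\ with Arbitrary Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bidder with a hard budget takes part in $T$ first-price auctions, with values and competing bids drawn independently from unknown distributions. When only the winning bid is announced, the known $\widetilde O(\sqrt T)$ regret bound requires a value density bounded above and below, and it deteriorates as the budget shrinks.

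We determine the minimax regret up to an absolute constant. For all distributions and all budgets, our algorithm has regret $O(\sqrt{\bar v\cdot\OPT})$, where $\bar v$ bounds the values and $\OPT\le\bar vT$ is the optimal expected reward. The bound has no logarithmic factor and no further dependence on the horizon or the budget, and the algorithm does not know $\OPT$. A matching lower bound holds for every positive budget, even when all competing bids are announced. In particular, the minimax regret is $\Theta(\bar v\sqrt T)$ under both kinds of feedback, however small the budget is.
\end{abstract}

\section{Introduction}

Display advertisements are sold through real-time auctions, and the main exchanges now use the first-price rule \citep{despotakis}. An advertiser enters many such auctions with one budget. She must learn how far to shade her bids while spreading her money over the campaign. The two tasks interfere when the exchange announces only the winning bid, because a winner does not learn how much less she could have paid.

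\citet{wang} studied this problem with i.i.d.\ values and competing bids. They proved an $O(\sqrt{T\ln T})$ regret bound under \emph{full information feedback}, where the highest competing bid is always announced. Under \emph{one-sided information feedback}, where only the winning bid is announced, they proved an $O(\sqrt T\ln^{3/2}T)$ bound, provided that the value density is bounded above and away from zero on all of $[0,\bar v]$. This hypothesis excludes discrete values and even values uniform on $[\bar v/4,\bar v]$, and they asked how far it can be relaxed. Moreover, the bounds in their proofs grow polynomially in $1/\rho$, where $\rho$ is the budget per round, whereas the lower bound they invoke concerns a bidder without a budget. Thus it was open how the optimal regret depends on the value distribution and on the budget, and whether logarithmic factors are needed.

\paragraph{Our Results.}
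We settle all three questions. Let $\OPT$ be the expected reward of the best budget feasible strategy that knows both distributions. We give one algorithm for full information feedback (Theorem~\ref{thm:full}) and one for one-sided information feedback (Theorem~\ref{thm:one}). For every horizon, budget and pair of distributions, both satisfy
\[
\Reg\le C\sqrt{\bar v\cdot\OPT}\le C\bar v\sqrt T ,
\]
where $C$ is an absolute constant. Theorem~\ref{thm:lower} gives a matching lower bound for every positive budget and every upper bound on $\OPT$ between a large constant times $\bar v$ and $\bar vT$. So censoring changes the minimax regret by at most a constant factor.

The bound stays informative for small budgets, since it guarantees a $1-C\sqrt{\bar v/\OPT}$ fraction of the optimum. For example, if competing bids are never below $r>0$ and the budget is $B$, the regret is $O(\bar v\sqrt{B/r})$ whatever the horizon.

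The algorithms keep the primal-dual outline of \citet{wang}. Three obstacles call for different components.
\begin{enumerate}
\item The scale of the optimal dual variable is unknown and can be as large as $\bar v/\rho$. We replace gradient descent by a rule without a step size: the dual variable is proportional to the inverse square of the money saved so far.
\item The dual variable moves, so the shaded values are not i.i.d. This is where \citet{wang} need the density hypothesis. We explore through a random \emph{cap} on the bid, determined by the rank of the current value. Within an epoch the caps are exactly i.i.d., whatever the value distribution and the dual variable do.
\item Eliminating bids requires confidence bounds that almost never fail, and these cost logarithms. We eliminate nothing. A convex program chooses the law of the caps, and the analysis uses only expectations of the estimation errors.
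\end{enumerate}

\subsection{Related Work}

The closest work is \citet{wang}, whose model and benchmark we use. \citet{ai} treat budgeted first-price bidding with a discounted objective and obtain $\widetilde O(T^{7/12})$ regret under censored feedback. \citet{fu} extend the approach of \citet{wang} to contextual competing bids, and they retain the density hypothesis. \citet{wangjiang} allow non-stationary values under full information; their bound for i.i.d.\ values is $O(\sqrt{T\ln T})$. \citet{hu} study budgeted bidding with unknown values under full information and binary feedback.

Without a budget, \citet{han} prove an $\Omega(\sqrt T)$ lower bound and, under one-sided feedback, upper bounds of $O(\sqrt T\log^{2.5}T)$ for i.i.d.\ values and $O(\sqrt T\log^3T)$ for adversarial values. From them we take the observations that a bid reveals the outcome of all higher bids and that optimal bids increase with the value. Our result with $\rho=\bar v$ removes the logarithms from their i.i.d.\ bound. It does not cover adversarial values.

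Dual-based pacing is developed by \citet{balseirogur} and \citet{balseirolu}. Our analysis of pacing is a potential argument in the drift-plus-penalty style \citep{neely}. Regret bounds involving $\sqrt{\OPT}$ are known for bandits with knapsacks \citep{bwk}, where they come with logarithms and with terms that depend on the budget and the number of arms.

Choosing an exploration distribution through a minimax argument is an idea of \citet{dudik}. Requiring better coverage of policies with smaller estimated regret is due to \citet{agarwal}, and \citet{agrawal} extend this to knapsack constraints. Refitting a model on each doubling epoch follows \citet{simchi}. We also use the independence of sequential ranks \citep{renyi} and a ratio inequality for empirical distributions \citep{wellner}.

\section{Model and Benchmark}

In round $t=1,\dots,T$ the bidder sees a value $v_t\in[0,\bar v]$ and bids $b_t\ge0$. The highest competing bid is $d_t\ge0$. She wins if $x_t:=\one\{b_t\ge d_t\}$ equals one. Her reward is $r_t=x_t(v_t-b_t)$ and her cost is $c_t=x_tb_t$. The variables $v_t\sim F$ and $d_t\sim G$ are all independent. The distributions $F$ and $G$ are unknown and arbitrary, and we write $G(b)=\Pr(d_t\le b)$. The budget is $B=\rho T$ with $0<\rho\le\bar v$; a larger budget is of no use.

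\paragraph{Information structure.}
We consider two cases.
\begin{enumerate}
\item \emph{Full information feedback.} After round $t$ the bidder sees $d_t$.
\item \emph{One-sided information feedback.} After round $t$ she sees $x_t$ and $(1-x_t)d_t$.
\end{enumerate}

\paragraph{Bidding strategy and regret.}
A strategy $\pi$ chooses $b_t$, possibly at random, from $v_t$ and the earlier observations. It is \emph{budget feasible} if $\sum_tc_t\le B$ for every realization. Let $\Pi_0$ be the set of these strategies, and put
\[
R(\pi)=\E\sum_{t=1}^Tr_t,\qquad \OPT=\sup_{\pi'\in\Pi_0}R(\pi'),\qquad \Reg(\pi)=\OPT-R(\pi).
\]
The strategies in the supremum may depend on $F$ and $G$.

Dividing all monetary quantities by $\bar v$, we assume $\bar v=1$ except in the statements of the theorems. The letter $C$ denotes an absolute constant that may change between occurrences, and $y_+=\max\{y,0\}$. The $\sigma$-field $\calF_t$ is generated by all random variables of the rounds before $t$, whether observed or not.

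\section{Bidding Algorithms and Analysis}

We begin with full information feedback, where we introduce the pacing rule and prove the lower bound. We then add the exploration needed for one-sided feedback. Complete proofs are in the appendices.

\subsection{Full Information Feedback}\label{sec:full}

Imagine that the budget is paid out at rate $\rho$. The balance available in round $t$ and our dual variable are
\begin{equation}\label{eq:pacing}
Q_t=\rho t-\sum_{s<t}c_s,\qquad \lambda_t=\frac{2B}{Q_t^2}.
\end{equation}
Algorithm~\ref{alg:full} maximizes the empirical cost-adjusted reward at this price.

\begin{algorithm}[ht]
\caption{Inverse-square pacing under full information feedback}\label{alg:full}
\begin{algorithmic}[1]
\STATE \textbf{Input:} horizon $T$ and budget $B=\rho T$.
\STATE Bid $b_1=0$ and observe $d_1$.
\FOR{$t=2,\dots,T$}
\STATE Receive $v_t$ and compute $\lambda_t$ by \eqref{eq:pacing}.
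\STATE Let $\hG_t$ be the empirical distribution function of $d_1,\dots,d_{t-1}$.
\STATE Bid the smallest maximizer of $(v_t-(1+\lambda_t)b)\hG_t(b)$ over $b\in\{0,d_1,\dots,d_{t-1}\}$.
\STATE Observe $d_t$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

We compare with the Lagrangian relaxation on the grid $\calB=\{j\rho/T: j=0,\dots,T^2\}$, whose largest element is $B$. For $g:\calB\to[0,1]$, $\lambda\ge0$ and $a\in\calB$, define
\[
L^g_\lambda(v,a)=\max_{b\in\calB,\ b\le a}\,(v-(1+\lambda)b)\,g(b).
\]
This function takes values in $[0,1]$ and is nondecreasing in $v$ and $a$. Let
\[
D(\lambda)=\lambda\rho+\E_{v\sim F}L^G_\lambda(v,B),\qquad \omega=\min_{\lambda\ge0}D(\lambda)=D(\lambda^*).
\]
The minimum exists because $D$ is continuous and $D(\lambda)\ge\lambda\rho$. Also $\lambda^*\rho\le\omega\le D(0)\le1$. The expected Lagrangian reward of a strategy in round $t$ is
\[
\ell_t=\lambda_t\rho+\E[r_t-\lambda_tc_t\mid\calF_t].
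\]

The next lemma holds for either feedback model. Its parameter $\theta$ appears only in the analysis.

\begin{lemma}\label{lem:pacing}
Suppose that $\pi$ always bids $b_t\le v_t/(1+\lambda_t)$. Then $Q_t>0$ and $\sum_{s\le t}c_s\le\rho t$ for every $t$ and every realization. In particular $\pi\in\Pi_0$. For every $\theta\in(0,1]$,
\[
R(\pi)\ge T\theta-7\sqrt{T\theta}-\sum_{t=1}^T\E(\theta-\ell_t)_+ .
\]
\end{lemma}

The hypothesis gives $\lambda_tc_t\le1$. This cancels one factor of $\lambda_t$ in the second-order error of the dual update, which is why no power of $1/\rho$ appears. Combining the lemma with weak duality gives the following criterion.

\begin{lemma}\label{lem:reduction}
Suppose that $\pi$ always bids $b_t\le v_t/(1+\lambda_t)$ and that $\sum_t\E(\omega-\ell_t)_+\le C_0\sqrt{T\omega}$. Then $\Reg(\pi)\le C_1\sqrt{\OPT}$, where $C_1$ depends only on $C_0$.
\end{lemma}

To verify the criterion when $\omega$ is small, we need estimates with both a relative and an additive error. The parameter $\kappa$ below is needed only for one-sided feedback.

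\begin{lemma}\label{lem:dev}
Let $S(x)$ be the fraction of $N$ independent uniform variables on $[0,1]$ that are at most $x$. For $0<\epsilon\le1/2$ and $\kappa\ge0$,
\begin{align}
\E\sup_{0\le x\le1}\big[(1-\epsilon)x-S(x)\big]_+&\le\frac{C}{N\epsilon},\label{eq:dev1}\\
\E\sup_{0\le x\le1}\Big[(1-\epsilon)\big(\sqrt{S(x)}-\kappa/\sqrt N\big)_+^2-x\Big]_+&\le\frac{C}{N\epsilon\max\{1,\kappa\}^8}.\label{eq:dev2}
\end{align}
\end{lemma}

By the quantile transformation, the same bounds hold for the empirical distribution function, and for the empirical upper tail, of any distribution on the line.

\begin{theorem}\label{thm:full}
Under full information feedback, Algorithm~\ref{alg:full} is budget feasible and satisfies $\Reg(\pi)\le C\sqrt{\bar v\cdot\OPT}$ for all $T$, $B$, $F$ and $G$.
\end{theorem}

The proof applies Lemma~\ref{lem:dev} in round $t$ with $\epsilon=(t\omega)^{-1/2}$. Both kinds of error are then of order $\sqrt{\omega/t}$.

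\paragraph{Lower bound.}
One might expect the regret to fall with the budget. In the worst case it does not, because competing bids can be as small as the budget per round.

\begin{theorem}\label{thm:lower}
Fix $T$, any budget $0<B\le\bar vT$, and any $M\in[1,T]$. For every budget feasible strategy $\pi$, even with full information feedback, there is an instance with $v_t\equiv\bar v$ and $\OPT\le\bar vM$ on which
\[
\Reg(\pi)\ge\bar v\Big(\frac{\sqrt M}{1152}-1\Big).
\]
\end{theorem}

\subsection{One-sided Information Feedback}\label{sec:one}

We divide time into epochs. Epoch $k\ge0$ consists of the rounds $2^k\le t<2^{k+1}$ with $t\le T$. In each round the bidder draws a cap $a_t\in\calB$ and bids at most $a_t$. She then learns $\one\{d_t\le b\}$ for every $b\ge a_t$: after a win it equals one, and after a loss she sees $d_t$.

For a distribution $P$ on $[0,1]$ or on $\calB$, define the upper quantile function
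\[
\q_P(u)=\max\{y:P([y,\infty))\ge u\},\qquad 0<u\le1.
\]
It is nonincreasing, and $\q_P(u)\ge y$ if and only if $P([y,\infty))\ge u$. It maps a uniform variable to one with law $P$.

\paragraph{Caps.}
Epoch $k$ uses a distribution $p_k$ on $\calB$, chosen before the epoch starts. Suppose that $t$ is its $i$-th round. The bidder draws independent uniform variables $\xi_t,\xi_t'\in(0,1]$. Let $j_t$ count the earlier rounds $s$ of this epoch for which either $v_s>v_t$, or $v_s=v_t$ and $\xi_s<\xi_t$. She sets
\begin{equation}\label{eq:cap}
u_t=\frac{j_t+\xi'_t}{i},\qquad a_t=\q_{p_k}(u_t).
\end{equation}
Thus high values receive high caps. We will see that the caps of the epoch are i.i.d.\ with law $p_k$.

\paragraph{Estimates.}
For $k\ge1$, let $n=2^{k-1}$ be the length of epoch $k-1$, and let $\hF_k$ be the empirical distribution of its values. Sort its rounds by increasing cap, breaking ties by time, and write the sorted caps as $a_{(1)}\le\dots\le a_{(n)}$. Let $G_N$ be the empirical distribution function of the competing bids in the first $N$ sorted rounds. The bidder knows $G_N(b)$ whenever $b\ge a_{(N)}$. She uses the pessimistic estimate
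\begin{equation}\label{eq:estimate}
\uG_k(b)=\max_{\substack{N\in\{1,2,4,\dots,n\}\\ a_{(N)}\le b}}\Big(\sqrt{G_N(b)}-n^{1/4}N^{-3/4}\Big)_+^2 ,
\end{equation}
where an empty maximum is zero. This function is nondecreasing in $b$.

\paragraph{Choosing the law of the caps.}
For distributions $p,p'$ on $\calB$, write $H_p(b)=p([0,b])$ and define
\begin{align*}
J_{k,\lambda}(p)&=\int_0^1L^{\uG_k}_\lambda\big(\q_{\hF_k}(u),\q_p(u)\big)\,du,
\qquad \Psi_k(p)=\inf_{\lambda\ge0}\{\lambda\rho+J_{k,\lambda}(p)\},\\
V(p,p')&=\sum_{b\in\calB}p'(b)\big(H_p(b)+1/T\big)^{-3/4}.
\end{align*}
The quantity $\Psi_k(p)$ estimates the reward per round available under caps with law $p$. The quantity $V(p,p')$ is large when these caps reveal little about bids drawn from $p'$. With $\gamma_k=16/\sqrt n$, the bidder chooses $p_k$ so that
\begin{equation}\label{eq:design}
\sqrt{\Psi_k(p')}+\gamma_kV(p_k,p')\le\sqrt{\Psi_k(p_k)}+5\gamma_k\qquad\text{for every }p'.
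\end{equation}
So $p_k$ is nearly optimal for the estimated model, and it explores every $p'$ that looks nearly as good. The square roots make the amount of exploration adapt to the unknown $\omega$.

\begin{algorithm}[ht]
\caption{Inverse-square pacing with random caps under one-sided feedback}\label{alg:one}
\begin{algorithmic}[1]
\STATE \textbf{Input:} horizon $T$ and budget $B=\rho T$.
\STATE \textbf{Initialization:} $p_0$ is the point mass at $0$, and $\uG_0\equiv0$.
\FOR{epochs $k=0,1,\dots,\lfloor\log_2T\rfloor$}
\STATE If $k\ge1$, compute $\hF_k$ and $\uG_k$ from epoch $k-1$, and choose $p_k$ satisfying \eqref{eq:design}.
\FOR{each round $t$ of epoch $k$}
\STATE Receive $v_t$. Compute $\lambda_t$ by \eqref{eq:pacing} and $a_t$ by \eqref{eq:cap}.
\STATE Bid the smallest maximizer of $(v_t-(1+\lambda_t)b)\uG_k(b)$ over $b\in\calB$ with $b\le a_t$.
\STATE Observe $x_t$ and $(1-x_t)d_t$.
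\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:design}
The function $\Psi_k$ is continuous and concave. There is a distribution $p_k$ satisfying \eqref{eq:design}, even with $4\gamma_k$ in place of $5\gamma_k$.
\end{lemma}

The next lemma says that $\uG_k$ hardly overestimates $G$ anywhere, and that it underestimates $G$ substantially only where few caps fell.

\begin{lemma}\label{lem:estimate}
Let $k\ge1$ and $n=2^{k-1}$. For $0<\epsilon\le1/2$ and $b\in\calB$,
\begin{align}
\E\max_{b'\in\calB}\big[(1-\epsilon)\uG_k(b')-G(b')\big]_+&\le\frac C{n\epsilon},\label{eq:over}\\
\E\big[(G(b)-\uG_k(b))_+\mid\calF_{2^{k-1}}\big]&\le8\sqrt{\frac{G(b)}n}\,\big(H_{p_{k-1}}(b)+1/T\big)^{-3/4}.\label{eq:under}
\end{align}
\end{lemma}

The exponent $3/4$ lies strictly between two critical values. It is below $1$, so $V(p,p)$ is bounded by a constant. It is above $1/2$, so the errors from the different sample sizes in \eqref{eq:estimate} form a geometric series.

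\begin{lemma}\label{lem:main}
For $k\ge1$ and $n=2^{k-1}$, we have $\E(\omega-\Psi_k(p_k))_+\le C\sqrt{\omega/n}$.
\end{lemma}

This is the main step. Let $p^*$ be the law of the bids of an optimal policy for the relaxation. If one epoch explores $p^*$ well, then $p^*$ looks good in the next estimated model, and \eqref{eq:design} forces the next epoch to explore it too. Quantitatively, we prove
\[
\E V(p_k,p^*)\le C+\tfrac12\E V(p_{k-1},p^*).
\]
The effect of an unlucky epoch therefore dies out, and no union bound over epochs is needed.

\begin{theorem}\label{thm:one}
Under one-sided information feedback, Algorithm~\ref{alg:one} is budget feasible and satisfies
\[
\Reg(\pi)\le C\sqrt{\bar v\cdot\OPT}\le C\bar v\sqrt T
\]
for all $T$, $B$, $F$ and $G$, where $C$ is an absolute constant.
\end{theorem}

Together with Theorem~\ref{thm:lower}, this gives an absolute constant $M_0$ with the following property. For every positive budget and every $M_0\le M\le T$, the minimax regret over instances with $\OPT\le\bar vM$ is $\Theta(\bar v\sqrt M)$ in both feedback models. The choice $M=T$ covers all instances.

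\paragraph{Discretization and computation.}
The grid has $T^2+1$ points for every budget. Evaluating $\Psi_k$ is a one-dimensional convex minimization over $[0,1/\rho]$. Condition \eqref{eq:design} is a convex constraint on $p_k$, checked by a concave maximization over $p'$, and Lemma~\ref{lem:design} leaves a slack of $\gamma_k$. Thus standard convex optimization with evaluation oracles \citep{gls} applies. Only one such program is solved per epoch.

\section{Conclusion}

The minimax regret of budgeted first-price bidding is of order $\sqrt{\bar v\cdot\OPT}$, and one-sided feedback is as good as full information up to a constant. Neither regularity of the distributions nor a lower bound on the budget is needed. We have not optimized the constants or tested the algorithms numerically. Our proof uses a new algorithm, so it does not decide whether the elimination algorithm of \citet{wang} also works without their density hypothesis.

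\appendix

\section{Missing Proofs in Section~\ref{sec:full}}

We use one elementary fact throughout. Let $g,g'$ take values in $[0,1]$, and let $b$ be the smallest maximizer of $(v-(1+\lambda)b)g(b)$ over a finite set of bids that contains $0$. The margin $v-(1+\lambda)b$ lies in $[0,1]$, since otherwise the bid $0$ would be at least as good. Hence both algorithms bid $b_t\le v_t/(1+\lambda_t)$. Also, if $g'\ge(1-\epsilon)g-X$ with $X\ge0$, then
\begin{equation}\label{eq:perturb}
(v-(1+\lambda)b)g'(b)\ge(1-\epsilon)(v-(1+\lambda)b)g(b)-X .
\end{equation}
In particular $L_\lambda^{g'}\ge(1-\epsilon)L^g_\lambda-X$.

\subsection{Proof of Lemma~\ref{lem:pacing}}

We have $Q_1=\rho>0$. If $Q_t>0$, then $Q_t\le\rho t\le B$ gives
\begin{equation}\label{eq:smallcost}
c_t\le\frac1{\lambda_t}=\frac{Q_t^2}{2B}\le\frac{Q_t}2 .
\end{equation}
Therefore $Q_{t+1}=Q_t-c_t+\rho>Q_t/2>0$ and $\sum_{s\le t}c_s=\rho t-Q_t+c_t\le\rho t$. This proves feasibility by induction.

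Put $K=\sqrt{T\theta/2}$ and $Q^\circ=B/K$, and define for $Q\ge0$
\[
\mu(Q)=\frac{2B}{\max\{Q,Q^\circ\}^2},\qquad \psi(Q)=\int_Q^\infty\mu(y)\,dy .
\]
Then $0\le\psi\le\psi(0)=4K$, and $\mu_t:=\mu(Q_t)=\min\{\lambda_t,\theta/\rho\}$. The function $\mu$ is Lipschitz, with $|\mu'(Q)|\le4B/\max\{Q,Q^\circ\}^3$ almost everywhere. Taylor's formula gives
\[
\psi(Q_{t+1})-\psi(Q_t)\le\mu_t(c_t-\rho)+e_t,\qquad e_t=\frac{2B(c_t-\rho)^2}{\max\{Q_t/2,Q^\circ\}^3}.
\]
If $c_t\le\rho$, then $e_t\le2B\rho^2/(Q^\circ)^3=K\theta/T\le K/T$. If $c_t>\rho$, then \eqref{eq:smallcost} gives
\[
e_t\le\frac{2Bc_t^2}{\max\{Q_t/2,Q^\circ\}^3}\le\frac{c_tQ_t^2}{\max\{Q_t/2,Q^\circ\}^3}\le\frac{4c_t}{Q^\circ}.
\]
Since $\sum_tc_t\le B$, we get $\sum_te_t\le5K$. Telescoping yields $\sum_t\mu_t(c_t-\rho)\ge-9K\ge-7\sqrt{T\theta}$. Thus, for every realization,
\[
\sum_tr_t\ge\sum_t(r_t-\mu_tc_t+\mu_t\rho)-7\sqrt{T\theta}.
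\]
Condition the $t$-th summand on $\calF_t$. If $\mu_t=\lambda_t$, its expectation is $\ell_t$. Otherwise $\mu_t\rho=\theta$ and $r_t\ge\lambda_tc_t\ge\mu_tc_t$, so the summand is at least $\theta$. In both cases the expectation is at least $\theta-(\theta-\ell_t)_+$. \qed

\subsection{Proof of Lemma~\ref{lem:reduction}}

We first show that $\OPT\le T\omega+2$. A feasible strategy never wins with a bid above $B$, so its expected reward is at most
\[
\lambda^*B+\sum_t\E\big[\one\{b_t\le B\}(v_t-(1+\lambda^*)b_t)_+G(b_t)\big].
\]
Rounding $b_t\le B$ up to $\calB$ does not decrease $G(b_t)$, and it decreases the margin by at most $(1+\lambda^*)\rho/T\le2/T$. The $t$-th term is therefore at most $\E L^G_{\lambda^*}(v,B)+2/T$, as required.

Lemma~\ref{lem:pacing} with $\theta=\omega$ gives $R(\pi)\ge T\omega-A\sqrt{T\omega}$, where $A=C_0+7$. This also holds when $\omega=0$, because the rewards of $\pi$ are nonnegative. Since $\pi$ is feasible, $\OPT\ge R(\pi)\ge T\omega/2-A^2/2$. Hence
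\[
\Reg(\pi)\le2+A\sqrt{T\omega}\le2+A\sqrt{2\,\OPT+A^2}.
\]
This suffices when $\OPT\ge1$. Otherwise $\Reg(\pi)\le\OPT\le\sqrt{\OPT}$. \qed

\subsection{Proof of Lemma~\ref{lem:dev}}

We first recall the ratio inequality of \citet{wellner}, with its proof. Fix $a\in(0,1]$. As $x$ decreases from $1$ to $a$, the process $S(x)/x$ is a martingale. For $y>0$, the process $y^{NaS(x)/x}$ is then a submartingale, and its final mean is $(1+a(y-1))^N\le e^{Na(y-1)}$. By Doob's inequality, the probability that $S(x)/x$ exceeds a level $y>1$, or falls below a level $y<1$, somewhere on $[a,1]$ is at most
\[
\exp\big(-Na(y\ln y-y+1)\big)\le\exp\big(-Na(\sqrt y-1)^2\big).
\]
Thus $Z_a=\sqrt{Na}\,\sup_{a\le x\le1}|\sqrt{S(x)/x}-1|$ satisfies $\Pr(Z_a>z)\le2e^{-z^2}$.

Write $s=Nx$ and $\sigma=NS(x)$. Cover $[0,N]$ by the blocks $I_0=[0,2]$ and $I_i=[2^i,2^{i+1}]$, where $i\ge1$ and $2^i\le N$. Put $W_i=1+\sqrt2Z_{2^i/N}$. Every moment of $W_i$ is bounded by a constant that depends only on its order. Moreover,
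\[
|\sqrt\sigma-\sqrt s|\le W_i\qquad\text{for }s\in I_i\cap[0,N].
\]
For $s\ge1$ this follows from the definition of $Z_a$. For $s\le1$, both square roots lie in $[0,1+Z_{1/N}]$.

Let $A_i=(W_i-\kappa)_+$, taking $\kappa=0$ for \eqref{eq:dev1}. On $I_i$ we have $\sigma\ge s-2W_i\sqrt s$ and $(\sqrt\sigma-\kappa)_+\le\sqrt s+A_i$. So in either inequality, $N$ times the expression in square brackets is at most
\[
f_i(s)=2A_i\sqrt s+A_i^2-\epsilon s .
\]
If $2^i\le\epsilon^{-2}$, then $f_i\le2^{i/2}(3A_i+A_i^2)$ on $I_i$. If $2^i>\epsilon^{-2}$, we use that $f_i\le2A_i^2/\epsilon$ everywhere, and that $f_i(s)>0$ forces $3A_i\ge\epsilon\sqrt s\ge\epsilon2^{i/2}$. This gives $(f_i)_+\le6A_i^3\epsilon^{-2}2^{-i/2}$ on $I_i$.

Finally, $A_i^j\le W_i^{j+8}/\max\{1,\kappa\}^8$ for $j=1,2,3$. Summing over the blocks, $N$ times the expected supremum is at most
\[
\frac{C}{\max\{1,\kappa\}^8}\bigg(\sum_{2^i\le\epsilon^{-2}}2^{i/2}+\epsilon^{-2}\sum_{2^i>\epsilon^{-2}}2^{-i/2}\bigg)\le\frac C{\epsilon\max\{1,\kappa\}^8}. \qed
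\]

\subsection{Proof of Theorem~\ref{thm:full}}

If $t\omega<4$, then $\ell_t\ge0$ gives $(\omega-\ell_t)_+\le\omega\le2\sqrt{\omega/t}$. Otherwise put $\epsilon=(t\omega)^{-1/2}\le1/2$ and
\[
X=\sup_b[(1-\epsilon)\hG_t(b)-G(b)]_+,\qquad X'=\sup_b[(1-\epsilon)G(b)-\hG_t(b)]_+ .
\]
By Lemma~\ref{lem:dev}, each has mean at most $C/((t-1)\epsilon)\le C\sqrt{\omega/t}$.

Rounding a bid down to $\{0,d_1,\dots,d_{t-1}\}$ leaves $\hG_t$ unchanged. So the maximum computed by the algorithm is at least $L^{\hG_t}_{\lambda_t}(v_t,B)$. Applying \eqref{eq:perturb} twice,
\[
(v_t-(1+\lambda_t)b_t)G(b_t)\ge(1-\epsilon)^2L^G_{\lambda_t}(v_t,B)-X-X'.
\]
Hence $\ell_t\ge(1-\epsilon)^2D(\lambda_t)-X-X'\ge\omega-2\epsilon\omega-X-X'$. In all cases $\E(\omega-\ell_t)_+\le C\sqrt{\omega/t}$. Sum over $t$ and apply Lemma~\ref{lem:reduction}. Feasibility follows from Lemma~\ref{lem:pacing}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

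Let $v_t\equiv1$ and set
\[
\nu=\frac MT,\qquad h=\min\Big\{\frac{4B}M,\frac13\Big\},\qquad \lambda=\frac1{3h}-1,\qquad \Delta=\frac1{48\sqrt M}.
\]
Then $0\le\lambda h\le1/3$, $hM/4\le B$ and $\lambda hM/4=\lambda B$. Define two distributions $G_+$ and $G_-$ with masses
\[
\nu/3,\qquad \nu(1/6\pm\Delta),\qquad \nu(1/2\mp\Delta),\qquad 1-\nu
\]
at the points $0,h,2h,1$, respectively. A positive reward requires $d_t<1$, so $\OPT_\pm\le M$.

Put $\phi_\pm(b)=(1-b/(3h))G_\pm(b)$. Every strategy satisfies
\begin{equation}\label{eq:identity}
R_\pm(\pi)=\E_\pm\sum_t\phi_\pm(b_t)+\lambda\,\E_\pm\sum_tc_t .
\end{equation}
Outside $[h,2h)$ we have $\phi_\pm\le\nu/3$, with equality at $0$ and $2h$. On $[h,2h)$ we have $\phi_\pm\le\nu/3\pm2\nu\Delta/3$, with equality at $h$. If $K$ counts the bids in $[h,2h)$, every feasible $\pi$ therefore has
\begin{equation}\label{eq:lbupper}
R_\pm(\pi)\le M/3+\lambda B\pm\tfrac23\nu\Delta\,\E_\pm K .
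\end{equation}

Next we bound the benchmarks from below. If $Y$ is binomial with mean $m>0$ and $j\le m/2$, then $\E(j-Y)_+\le\E(m-Y)^2/(2m)\le1/2$.

Under $G_-$, bid $2h$ until $\lfloor M/8\rfloor$ auctions are won, and then bid $0$. This is feasible, and the expected number of paid wins is at least $M/8-3/2$. By \eqref{eq:identity},
\[
\OPT_-\ge M/3+\lambda B-1.
\]
Under $G_+$, bid $h$ until $\lfloor M/4\rfloor$ auctions are won, and then bid $0$. This is also feasible, and the expected number of paid wins is at least $M/4-3/2$. Each bid $h$ wins with probability at most $\nu$, so $\nu\,\E_+K\ge M/4-3/2$ for this strategy. By \eqref{eq:identity},
\[
\OPT_+\ge M/3+\lambda B+\Delta M/6-1.
\]

Finally,
\[
\mathrm{KL}(G_+\|G_-)\le\chi^2(G_+\|G_-)=4\nu\Delta^2\Big(\frac1{1/6-\Delta}+\frac1{1/2+\Delta}\Big)\le56\nu\Delta^2.
\]
By Pinsker's inequality, the two laws of $(d_1,\dots,d_T)$ are at total variation distance at most $\sqrt{28M}\,\Delta\le1/8$. Thus $\E_+K-\E_-K\le T/8$ for every $\pi$. Together with \eqref{eq:lbupper}, this gives
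\[
\Reg_+(\pi)+\Reg_-(\pi)\ge\frac{\Delta M}6-\frac{\Delta M}{12}-2=\frac{\sqrt M}{576}-2 .
\]
One of the two regrets is at least half of this. \qed

\section{Missing Proofs in Section~\ref{sec:one}}

\subsection{Proof of Lemma~\ref{lem:design}}

List the grid as $0=b^0<b^1<\cdots$. Fix $\lambda$, and abbreviate $g=\uG_k$ and $L=L^g_\lambda$. For $j\ge1$, the increment $\delta_j(v)=L(v,b^j)-L(v,b^{j-1})\in[0,1]$ equals
\[
\Big[\min_{l<j}\big\{(v-(1+\lambda)b^j)g(b^j)-(v-(1+\lambda)b^l)g(b^l)\big\}\Big]_+ .
\]
It is nondecreasing in $v$, because $g$ is nondecreasing. Now
\[
J_{k,\lambda}(p)=\int_0^1L(\q_{\hF_k}(u),0)\,du+\sum_{j\ge1}\int_0^{p([b^j,\infty))}\delta_j(\q_{\hF_k}(u))\,du .
\]
Each integrand in the sum is nonincreasing in $u$, and each upper limit is linear in $p$. So $J_{k,\lambda}$ is concave, and it is Lipschitz uniformly in $\lambda$. It follows that $\Psi_k$ and $\sqrt{\Psi_k}$ are continuous and concave.

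The function
\[
A(p,p')=\sqrt{\Psi_k(p')}-\sqrt{\Psi_k(p)}+\gamma_kV(p,p')
\]
is thus continuous on a product of simplices, convex in $p$ and concave in $p'$. The minimax theorem \citep{sion} gives
\[
\min_p\max_{p'}A(p,p')=\max_{p'}\min_pA(p,p')\le\gamma_k\max_{p'}V(p',p').
\]
Comparing the sum with an integral, $V(p',p')\le\int_0^1y^{-3/4}\,dy=4$. This proves the lemma. By the slack and continuity, $p_k$ can be chosen measurably, for instance as the first point of a fixed countable dense set that satisfies \eqref{eq:design}. \qed

\subsection{Proof of Lemma~\ref{lem:estimate}}

Define
\begin{equation}\label{eq:z}
z_t=F((v_t,1])+\xi_tF(\{v_t\}).
\end{equation}
These variables are i.i.d.\ uniform, and $v_t=\q_F(z_t)$ almost surely. Also $j_t$ is almost surely the number of earlier rounds $s$ of the epoch with $z_s<z_t$.

The relative order of the $z_t$ in an epoch is a uniform random permutation, and it corresponds bijectively to the sequence of ranks $j_t$. So the ranks are independent, and the $i$-th is uniform on $\{0,\dots,i-1\}$ \citep{renyi}. Hence the $u_t$ are i.i.d.\ uniform.

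It follows that, given $\calF_{2^{k-1}}$, the caps of epoch $k-1$ are i.i.d.\ with law $p_{k-1}$. They are independent of the competing bids of that epoch, because they use neither the dual variables nor the outcomes within the epoch. After we condition on the caps as well, $G_N$ is therefore the empirical distribution function of $N$ independent samples from $G$.

Write $w_N=n^{1/4}N^{-3/4}=\kappa_N/\sqrt N$, where $\kappa_N=(n/N)^{1/4}\ge1$. Bound the maximum over $N$ in \eqref{eq:estimate} by a sum and apply \eqref{eq:dev2}. The left side of \eqref{eq:over} is at most
\[
\sum_{N\in\{1,2,4,\dots,n\}}\frac{C}{N\epsilon}\Big(\frac Nn\Big)^2\le\frac{2C}{n\epsilon}.
\]

For \eqref{eq:under}, let $m$ be the number of caps that are at most $b$. Suppose that $m\ge1$, and let $N\ge(m+1)/2$ be the largest power of two not exceeding $m$. Then $\uG_k(b)\ge G_N(b)-2w_N\sqrt{G_N(b)}$. Conditionally on the caps,
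\begin{align*}
\E(G(b)-\uG_k(b))_+&\le\tfrac12\E|G_N(b)-G(b)|+2w_N\sqrt{G(b)}\\
&\le\tfrac52w_N\sqrt{G(b)}\le\tfrac52\sqrt{G(b)}\,n^{1/4}\Big(\frac2{m+1}\Big)^{3/4}.
\end{align*}
The final bound also holds for $m=0$, where it is at least $G(b)$. The count $m$ is binomial with parameters $n$ and $H=H_{p_{k-1}}(b)$. Since $n\le T$,
\[
\E\frac1{m+1}\le\min\Big\{1,\frac1{nH}\Big\}\le\frac2{nH+1}\le\frac2{n(H+1/T)}.
\]
Jensen's inequality and $\frac52\cdot4^{3/4}<8$ give \eqref{eq:under}. \qed

\subsection{Proof of Lemma~\ref{lem:main}}

We need a monotone optimal policy and a way to change the value distribution. Write $c(b)=bG(b)$.

\begin{lemma}\label{lem:policy}
There is a nonincreasing function $a^*:(0,1]\to\calB$ such that
\[
r^*(u)=(\q_F(u)-a^*(u))\,G(a^*(u))
\]
is nonnegative and nonincreasing, $\int_0^1r^*(u)\,du=\omega$, and $\int_0^1c(a^*(u))\,du\le\rho$.
\end{lemma}

\begin{proof}
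Let $\beta^-(v)$ and $\beta^+(v)$ be the smallest and largest maximizers of $(v-(1+\lambda^*)b)G(b)$ on $\calB$. Suppose that $v<v'$, that $b$ is a maximizer at $v$, and that $b'<b$ is a maximizer at $v'$. Swapping the two bids changes the sum of the objectives by $(v'-v)(G(b)-G(b'))\ge0$, so the swapped bids are also maximizers. Hence $\beta^-$ and $\beta^+$ are nondecreasing.

Since $c$ is nondecreasing, the right derivative of $D$ at $\lambda^*$ is $\rho-\E c(\beta^-(v))$, and it is nonnegative. If $\lambda^*>0$, the left derivative is $\rho-\E c(\beta^+(v))$, and it is nonpositive.

Let $a^*(u)=\beta^+(\q_F(u))$ for $u\le u_0$, and $a^*(u)=\beta^-(\q_F(u))$ for $u>u_0$. This function is nonincreasing, and its cost $\int c(a^*)$ is continuous in $u_0$. If $\lambda^*=0$, take $u_0=0$. Otherwise choose $u_0\in[0,1]$ so that the cost equals $\rho$. The remaining claims follow from
\[
r^*(u)=L^G_{\lambda^*}(\q_F(u),B)+\lambda^*c(a^*(u)).\qedhere
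\]
\end{proof}

Let $p^*$ be the law of $a^*(u)$ for uniform $u$. Then $\q_{p^*}=a^*$ except at finitely many points.

\begin{lemma}\label{lem:layer}
Let $\phi:[0,1]\times\calB\to[0,1]$ be nondecreasing in each argument. Let $P$ and $p$ be distributions on $[0,1]$ and $\calB$, and let $X\ge0$. Suppose that a random pair $(v,a)$ satisfies
\[
\Pr\big(v\ge\q_P(u),\ a\ge\q_p(u)\big)\ge(1-\epsilon)u-X\qquad\text{for all }u\in(0,1].
\]
Then $\E\phi(v,a)\ge(1-\epsilon)\int_0^1\phi(\q_P(u),\q_p(u))\,du-X$.
\end{lemma}

\begin{proof}
For $y\in[0,1)$, the set of $u$ with $\phi(\q_P(u),\q_p(u))>y$ is an initial interval, say of length $m(y)$. Applying the hypothesis as $u\uparrow m(y)$ gives $\Pr(\phi(v,a)>y)\ge(1-\epsilon)m(y)-X$. This is trivially true if $m(y)=0$. Integrate over $y$.
\end{proof}

For $k\ge1$ and $0<\epsilon\le1/2$, define
\begin{equation}\label{eq:errors}
\begin{aligned}
X_1&=\max_{b\in\calB}\big[(1-\epsilon)\uG_k(b)-G(b)\big]_+,\\
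X_2&=\sup_y\big[(1-\epsilon)\hF_k([y,1])-F([y,1])\big]_+,\\
X_3&=\sup_y\big[(1-\epsilon)F([y,1])-\hF_k([y,1])\big]_+.
\end{aligned}
\end{equation}
By Lemmas~\ref{lem:dev} and~\ref{lem:estimate}, each has mean at most $C/(n\epsilon)$. The definitions give, for all $u\in(0,1]$,
\begin{equation}\label{eq:tails}
F([\q_{\hF_k}(u),1])\ge(1-\epsilon)u-X_2,\qquad \hF_k([\q_F(u),1])\ge(1-\epsilon)u-X_3 .
\end{equation}

Lemma~\ref{lem:main} is trivial if $\omega=0$. Assume $\omega>0$, take $\epsilon=\min\{1/2,(n\omega)^{-1/2}\}$, and write $V_k=V(p_k,p^*)$.

\paragraph{Step 1: no cap distribution looks much too good.}
Hold the data fixed. Apply Lemma~\ref{lem:layer} with $\phi=L^{\uG_k}_{\lambda^*}$, $P=\hF_k$, $p=p_k$, a fresh value $v\sim F$, and $a=B$. Its hypothesis is the first inequality of \eqref{eq:tails}. Together with \eqref{eq:perturb}, it gives
\[
\omega=\lambda^*\rho+\E_{v\sim F}L^G_{\lambda^*}(v,B)\ge(1-\epsilon)^2\Psi_k(p_k)-X_1-X_2 .
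\]
We have $(1-\epsilon)^{-1}\le1+2\epsilon$ and $1/(n\epsilon)\le2/n+\sqrt{\omega/n}$. By Jensen's inequality,
\begin{equation}\label{eq:step1}
\E\sqrt{\Psi_k(p_k)}\le(1+2\epsilon)\sqrt{\omega+C/n+C\sqrt{\omega/n}}\le\sqrt\omega+\frac C{\sqrt n}.
\end{equation}

\paragraph{Step 2: $p^*$ looks good if it was explored.}
We claim that
\begin{equation}\label{eq:step2}
\E\Big(\sqrt\omega-\sqrt{\Psi_k(p^*)}\Big)_+\le\frac{C+8\,\E V_{k-1}}{\sqrt n}.
\end{equation}
This is immediate if $n\omega<4$, so suppose that $\epsilon=(n\omega)^{-1/2}$. Put
\[
\mathcal E=\int_0^1(\q_F(u)-a^*(u))_+\,\big(G(a^*(u))-\uG_k(a^*(u))\big)_+\,du .
\]
For every $\lambda\ge0$ and every $(v,a)$,
\[
L_\lambda^{\uG_k}(v,a)\ge(v-(1+\lambda)a)_+\uG_k(a)\ge(v-(1+\lambda)a)G(a)-(v-a)_+(G(a)-\uG_k(a))_+ .
\]
Lemma~\ref{lem:policy} therefore gives
\[
\lambda\rho+\int_0^1L_\lambda^{\uG_k}(\q_F(u),a^*(u))\,du\ge\omega-\mathcal E .
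\]
Now apply Lemma~\ref{lem:layer} with $\phi=L^{\uG_k}_\lambda$, $P=F$, $p=p^*$, and the pair $(\q_{\hF_k}(U),\q_{p^*}(U))$, where $U$ is uniform. By the second inequality of \eqref{eq:tails}, the event in its hypothesis holds whenever $U\le(1-\epsilon)u-X_3$. We obtain $\lambda\rho+J_{k,\lambda}(p^*)\ge(1-\epsilon)(\omega-\mathcal E)-X_3$ for all $\lambda$, so
\begin{equation}\label{eq:deficit}
(\omega-\Psi_k(p^*))_+\le\epsilon\omega+\mathcal E+X_3 .
\end{equation}

It remains to bound $\mathcal E$. Since $(\q_F(u)-a^*(u))_+\le1$, we have $(\q_F(u)-a^*(u))_+\sqrt{G(a^*(u))}\le\sqrt{r^*(u)}$. By \eqref{eq:under},
\[
\E[\mathcal E\mid\calF_{2^{k-1}}]\le\frac8{\sqrt n}\int_0^1\sqrt{r^*(u)}\,\big(H_{p_{k-1}}(a^*(u))+1/T\big)^{-3/4}du .
\]
The first factor in the integrand is nonincreasing in $u$, and the second is nondecreasing. By Chebyshev's integral inequality, the integral is at most the product of their integrals. These are at most $\sqrt\omega$ and exactly $V_{k-1}$, respectively. Thus $\E\,\mathcal E\le8\sqrt{\omega/n}\;\E V_{k-1}$. Substitute this in \eqref{eq:deficit} and use $(\sqrt\omega-\sqrt y)_+\le(\omega-y)_+/\sqrt\omega$. This proves \eqref{eq:step2}.

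\paragraph{Step 3: the recursion.}
Take $p'=p^*$ in \eqref{eq:design} and take expectations. With \eqref{eq:step1}, \eqref{eq:step2} and $\gamma_k=16/\sqrt n$, this gives
\[
16\,\E V_k\le C+8\,\E V_{k-1}.
\]
Since $V_0\le1$, induction shows that $\E V_k\le C$ for all $k$. Condition \eqref{eq:design} also gives $\sqrt{\Psi_k(p_k)}\ge\sqrt{\Psi_k(p^*)}-5\gamma_k$. Hence, by \eqref{eq:step2},
\[
\E(\omega-\Psi_k(p_k))_+\le2\sqrt\omega\;\E\Big(\sqrt\omega-\sqrt{\Psi_k(p_k)}\Big)_+\le C\sqrt{\omega/n}. \qed
\]

\subsection{Proof of Theorem~\ref{thm:one}}

Feasibility follows from Lemma~\ref{lem:pacing}. Let $t$ be the $i$-th round of epoch $k$. We show that
\begin{equation}\label{eq:round}
\E(\omega-\ell_t)_+\le C\sqrt{\omega/i}.
\end{equation}
If $i\omega<4$, this follows from $\ell_t\ge0$. Otherwise $i\ge4$, $k\ge1$ and $n=2^{k-1}\ge i/2$. Put $\epsilon=(i\omega)^{-1/2}$, and define $X_1,X_2$ by \eqref{eq:errors} with this $\epsilon$.

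Recall the variables $z_s$ from \eqref{eq:z}. Let $S$ be the empirical distribution function of the $i-1$ variables $z_s$ from earlier rounds of the current epoch, and set
\[
X_4=\frac1i+\sup_x[(1-\epsilon)S(x)-x]_+ .
\]
The variables $X_1,X_2,X_4$ are $\calF_t$-measurable. By Lemmas~\ref{lem:dev} and~\ref{lem:estimate}, each has mean at most $C/(i\epsilon)=C\sqrt{\omega/i}$. Since $u_t\le S(z_t)+1/i$, we have
\[
(1-\epsilon)u_t\le z_t+X_4 .
\]

Fix $u\in(0,1]$ and suppose that $z_t\le(1-\epsilon)u-X_2-X_4$. Then $u_t\le u$, so $a_t\ge\q_{p_k}(u)$. Also $v_t=\q_F(z_t)\ge\q_{\hF_k}(u)$, by \eqref{eq:tails}. Given $\calF_t$, the variable $z_t$ is uniform and $\lambda_t$ is fixed. Lemma~\ref{lem:layer} therefore gives
\[
\E\big[L^{\uG_k}_{\lambda_t}(v_t,a_t)\mid\calF_t\big]\ge(1-\epsilon)J_{k,\lambda_t}(p_k)-X_2-X_4 .
\]
By the choice of $b_t$ and \eqref{eq:perturb},
\[
(v_t-(1+\lambda_t)b_t)G(b_t)\ge(1-\epsilon)L^{\uG_k}_{\lambda_t}(v_t,a_t)-X_1 .
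\]
Combining these inequalities and adding $\lambda_t\rho$ yields
\[
\ell_t\ge(1-\epsilon)^2\Psi_k(p_k)-X_1-X_2-X_4 .
\]
Consequently
\[
(\omega-\ell_t)_+\le(\omega-\Psi_k(p_k))_++2\epsilon\omega+X_1+X_2+X_4,
\]
and Lemma~\ref{lem:main} gives \eqref{eq:round}.

Summing \eqref{eq:round} within each epoch and then over the epochs,
\[
\sum_{t=1}^T\E(\omega-\ell_t)_+\le C\sum_{k:\,2^k\le T}\sqrt{2^k\omega}\le C\sqrt{T\omega}.
\]
Lemma~\ref{lem:reduction} gives $\Reg(\pi)\le C\sqrt{\OPT}$. Restoring the unit $\bar v$ and using $\OPT\le\bar vT$ completes the proof. \qed

\end{document}
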